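\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newtheorem{conventions}[thm]{Conventions}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PD}{\operatorname{PD}}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{Ball Packings Of Symplectic 4-Manifolds Via Luttinger Surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(X,\omega)$ be a closed symplectic $4$-manifold, neither rational nor ruled, that Luttinger surgery turns into a manifold with $b^+=1$. We prove that volume is the only obstruction to packing $X$ by balls:
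\[B(\lambda_1)\sqcup\dots\sqcup B(\lambda_n)\text{ embeds symplectically into }X\iff \lambda_1^2+\dots+\lambda_n^2<[\omega]^2.\]
The proof borrows Seiberg--Witten curves from the surgered manifold and needs no K\"ahler structure. We give three applications. (1) Packings are unobstructed in every closed symplectic $4$-manifold with a symplectic circle action that is not rational or ruled. (2) We compute the Gromov width of the Kodaira--Thurston manifold and the symplectic cones of all its blow-ups. (3) Packings are unobstructed in certain non-K\"ahler manifolds with $b^+>1$ and $c_1^2>0$.
\end{abstract}

\section{Introduction}

A \emph{ball packing} of a closed symplectic $4$-manifold $(X,\omega)$ is a symplectic embedding of finitely many disjoint closed balls $B(\lambda_1),\dots,B(\lambda_n)$, where $B(\lambda)=\{z\in\C^2:\pi|z|^2\le\lambda\}$. Comparing volumes shows that a packing satisfies
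\begin{equation}\label{eq:vol}
\lambda_1^2+\dots+\lambda_n^2<[\omega]^2.
\end{equation}
We say that $X$ has \emph{unobstructed packings} if every collection of balls satisfying \eqref{eq:vol} embeds. The Gromov width of such a manifold is
\[c_G(X):=\sup\{\lambda: B(\lambda)\text{ embeds symplectically into }X\}=\sqrt{[\omega]^2}.\]

Rational and ruled manifolds carry further obstructions, which come from exceptional spheres \cite{MP,Bi1}. Whether all other closed symplectic $4$-manifolds have unobstructed packings is a basic open question. It is closely tied to the description of symplectic cones of blow-ups \cite{Li}, and to Biran's conjecture that $c_G\ge1$ when $[\omega]$ is integral \cite{Bi3}. We answer it for a class of manifolds with arbitrarily large $b^+$, which includes all those with a symplectic circle action.

\subsection{Packings via Seiberg--Witten theory}
Our starting point is the work of Chaidez and Wormleighton \cite{CW}. They use wall crossing to find the Seiberg--Witten non-zero classes of a rational surface. They then stretch the neck along the boundary of an embedded domain, so that the curves in these classes bound the ECH capacities of the domain. For concave toric domains in toric surfaces, the resulting obstructions are sharp. (See \cite{Be} for recent work on ECH capacities of closed manifolds.)

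Wall crossing supplies curves whenever $b^+=1$, and these curves can also be used to construct embeddings.

\begin{thm}[\cite{Bi1,Mc4,LL}]\label{thm:known1}
If $b^+(X)=1$ and $X$ is not rational or ruled, then $X$ has unobstructed packings.
\end{thm}

When $b^+>1$, only finitely many classes have non-zero Seiberg--Witten invariant, and this method stops. Packings by many small equal balls are still unobstructed \cite{Bi2,BHO}. For large balls, the main result is due to Latschev--McDuff--Schlenk and Entov--Verbitsky, and its proof uses K\"ahler geometry.

\begin{thm}[\cite{LMS,EV}]\label{thm:known2}
Linear symplectic forms on $T^4$ and K\"ahler forms on the K3 surface have unobstructed packings.
\end{thm}

One can also treat a manifold that is filled by a product $\Sigma\times D^2$ whose disk is large compared with the closed surface $\Sigma$, by reducing to ruled surfaces \cite{Bi1,LMS}. None of these results applies to Thurston's original example of a non-K\"ahler symplectic manifold. To our knowledge, its Gromov width was unknown.

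\subsection{Geometric explanation}
In \cite{CW}, the curves of a manifold with $b^+=1$ are made to say something about a second space that shares an open set with it. We use the same idea, with a closed manifold as the second space.

Let $Y$ be obtained from $X$ by Luttinger surgery on a Lagrangian torus $L$. The surgery can lower $b^+$, so $Y$ may have many Seiberg--Witten curves although $X$ has few. Two observations let us bring these curves back to $X$.

First, a neighborhood of $L$ is fibered by Lagrangian tori over a disk $Q$, and the surgery can be concentrated at any one fiber. Thus $X$ and $Y$ become symplectomorphic once we delete a single fiber, and we may choose that fiber freely.

Second, stretch the almost complex structure of $Y$ in the directions of $Q$. A holomorphic curve of bounded area then projects to a subset of $Q$ of small measure, so it misses some fiber.

Such a curve is therefore also a closed symplectic surface in $X$. Its homology class there is under control up to a multiple of $[L]$. This error is harmless, because a Thom form of $L$ can be added to $\omega$ with any real coefficient. We can then inflate in $X$ as if $b^+$ were $1$.

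\begin{remark}
Several ingredients have precedents. Welschinger \cite{We} studied effective classes by stretching along Lagrangian tori. Inflation in the complement of a Lagrangian appears in \cite{BLW,HO}. Our measure estimate is a crude version of the area bound for amoebas in \cite{PR}. The deformation by a Thom form is due to Gompf \cite{Go}, and Luttinger surgery is used to lower $b^+$ in \cite{FPS}.
\end{remark}

\subsection{Main results}
We work with the following class of manifolds.

\begin{definition}
A closed symplectic $4$-manifold is \emph{reducible} if Luttinger surgery on some finite collection of disjoint Lagrangian tori in it produces a manifold with $b^+=1$. The collection may be empty.
\end{definition}

Lemma \ref{lem:betti} gives a simple criterion. It is enough to find $b^+(X)-1$ disjoint Lagrangian tori that are independent in $H_2(X;\R)$, together with one loop on each, such that the loops are independent in $H_1(X;\R)$.

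\begin{thm}[Theorem \ref{thm:main}]
A reducible symplectic $4$-manifold that is not rational or ruled has unobstructed packings.
\end{thm}

Our first application settles the packing problem in the presence of a circle symmetry. It places no rationality condition on $[\omega]$.

\begin{thm}[Theorem \ref{thm:circle}]\label{thm:introcircle}
Let $(X,\omega)$ be a closed symplectic $4$-manifold with a non-trivial symplectic circle action. If $X$ is not rational or ruled, then it has unobstructed packings.
\end{thm}

This covers $S^1\times M_f$ with its standard forms, where $M_f$ is the mapping torus of any area-preserving diffeomorphism of a closed surface of positive genus. It also contains the torus case of Theorem \ref{thm:known2}.

Our second application concerns the Kodaira--Thurston manifolds $X_m=N_m\times S^1$. Here $N_m$ is the circle bundle over $T^2$ with Euler number $m\neq0$.

\begin{thm}[Corollaries \ref{cor:KT} and \ref{cor:cone}]
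Every left-invariant symplectic form on $X_m$ has unobstructed packings. In particular, Thurston's form of volume $1$ has Gromov width $\sqrt2$. A class on a blow-up of $X_m$ contains a symplectic form compatible with the orientation if and only if it has positive square and is non-zero on each exceptional sphere.
\end{thm}

\begin{remark}
The known minimal symplectic $4$-manifolds of Kodaira dimension zero are the K3 surface, the Enriques surface and the $T^2$-bundles over $T^2$ \cite{Li}. Among these, the $X_m$ are exactly the ones not covered by Theorems \ref{thm:known1} and \ref{thm:known2} (see \cite{Ge}). The packing problem is therefore now solved for the standard forms on the whole list.
\end{remark}

Our last application shows that the method does not depend on symmetry.

\begin{thm}[Corollary \ref{cor:general}]
For each $b\in\{2,4,6,8\}$, there is a non-K\"ahler symplectic $4$-manifold with $b^+=b$, $c_1^2=8$ and unobstructed packings.
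\end{thm}

\subsection{Future directions}
We do not settle the packing problem for all closed symplectic $4$-manifolds. Luttinger surgery preserves the Euler characteristic $\chi$ and the signature $\sigma$, so a reducible manifold has $\chi+\sigma\le4$. This excludes every simply connected manifold with $b^+>1$.

\begin{question}
Is there another surgery, able to lower $\chi+\sigma$, across which holomorphic curves can be transferred?
\end{question}

The sharpness theorem of \cite{CW} also suggests replacing balls by concave toric domains. This would require inflation along singular curves, which we do not pursue.

\subsection*{Outline}
In \S2 we collect what we need about blow-ups, Seiberg--Witten curves and inflation. In \S3 we transfer curves across a Luttinger surgery and prove the main theorem. In \S4 we prove the applications.

\section{Seiberg--Witten theory and inflation}\label{sec:prelim}

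The material in this section is standard.

\begin{conventions}
Symplectic $4$-manifolds are closed and connected unless stated otherwise. Homology has real coefficients by default. The phrase \emph{rational or ruled} includes blow-ups. An \emph{exceptional class} is the class of an embedded symplectic sphere of square $-1$.
\end{conventions}

\subsection{Spheres and blow-ups}
We use the following results of McDuff.

\begin{thm}[\cite{Mc2,Mc3}]\label{thm:spheres}
Let $(M,\omega)$ be a symplectic $4$-manifold.
\begin{itemize}
\item[(a)] If $M$ contains an embedded symplectic sphere of non-negative square, then $M$ is rational or ruled. Conversely, if $M$ is rational or ruled, then some class of non-negative square is represented by an embedded $J$-holomorphic sphere for a dense set of compatible $J$.
\item[(b)] If $M$ is not rational or ruled, then neither are its blow-ups, and distinct exceptional classes of $M$ are orthogonal.
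\item[(c)] An exceptional class has positive area for every form joined to $\omega$ by a path of symplectic forms.
\end{itemize}
\end{thm}

Blowing up $n$ disjoint embedded copies of $B(\epsilon)$ in $(X,\omega)$ gives a manifold $(\wt X,\wt\omega)$ with exceptional spheres $E_1,\dots,E_n$. With $e_j=\PD[E_j]$, we have $[\wt\omega]=[\omega]-\epsilon\sum e_j$.

\begin{prop}[\cite{MP,Mc4}]\label{prop:blowdown}
Let $\Omega_t$, $0\le t\le T$, be a smooth path of symplectic forms on $\wt X$ with $\Omega_0=\wt\omega$ and $[\Omega_t]=[\omega]-\sum\lambda_j(t)e_j$. Then $\bigsqcup_j B(\lambda_j(T))$ embeds symplectically into $(X,\omega)$.
\end{prop}

\begin{proof}
Take a generic path $J_t$ of $\Omega_t$-tame almost complex structures such that the $E_j$ are $J_0$-holomorphic. Exceptional spheres degenerate only in codimension two, so they persist along the path as a smooth family of disjoint embedded spheres. After an isotopy, we may therefore assume that the $E_j$ are $\Omega_t$-symplectic for all $t$.

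Now blow down smoothly in $t$, as in \cite[\S2.1]{MP}. This gives a path of symplectic forms on $X$ in the class $[\omega]$, starting at $\omega$, whose final member contains the required balls. Moser's theorem finishes the proof.
\end{proof}

\subsection{Curves from wall crossing}
When $b^+=1$, the wall-crossing formula shows that large multiples of a class in the forward cone are Seiberg--Witten non-zero. (If $b_1>0$, one uses the invariants with insertions from $H_1$.) Taubes' theorem \cite{Ta} then gives the following.

\begin{thm}[{\cite[\S4]{LL}; see also \cite[Lemma 2.2]{Mc4}}]\label{thm:curves}
Let $(M,\omega)$ be a symplectic $4$-manifold with $b^+=1$. Let $A\in H^2(M;\Q)$ satisfy $A^2>0$, $A\cdot[\omega]>0$ and $A(E)>0$ for every exceptional class $E$. Then there is an integer $k>0$ such that, for a dense set of compatible $J$, the class $kA$ is Poincar\'e dual to a connected embedded $J$-holomorphic curve.
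\end{thm}

\subsection{Inflation}
We need the inflation lemma with a parameter and with control on the support.

\begin{lemma}[{cf.\ \cite[Lemma 1.1]{Mc4}}]\label{lem:inflate}
Let $\omega_t$, $0\le t\le T$, be a smooth path of symplectic forms on a $4$-manifold. Let $C$ be a closed connected embedded surface with $C^2\ge0$ that is $\omega_t$-symplectic for all $t$, and let $N$ be a neighborhood of $C$. Then there is a smooth family of closed $2$-forms $\sigma_t$, supported in $N$ and Poincar\'e dual to $C$, such that $\omega_t+s\sigma_t$ is symplectic for all $s\ge0$.
\end{lemma}

\begin{proof}
Let $\pi$ be the projection of the normal bundle of $C$, and let $\rho$ be $\pi$ times the squared norm on its fibers. Since $C^2\ge0$, there is a connection form $\alpha$ of fiber integral $1$ with $d\alpha=-\pi^*\beta$ and $\beta\ge0$. The symplectic neighborhood theorem gives a smooth family of tubular neighborhoods $\{\rho<\delta\}\subset N$ on which
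\[\omega_t=\pi^*(\omega_t|_C)+d(\rho\alpha).\]
Let $f(\rho)$ be non-increasing, equal to $1$ near $0$ and to $0$ near $\delta$. Then $\sigma_t=-d(f\alpha)$ is a Thom form of $C$, and
\[\omega_t+s\sigma_t=(1-sf')\,d\rho\wedge\alpha+\pi^*(\omega_t|_C)+(sf-\rho)\,\pi^*\beta.\]
This form is non-degenerate at $s=0$, and both its fiber part and its base part are non-decreasing in $s$.
\end{proof}

\section{Luttinger surgery and holomorphic curves}

We describe the surgery in \S\ref{ss:surgery} and transfer curves across it in \S\ref{ss:transfer}. The main theorem is proved in \S\ref{ss:main}.

\subsection{Construction of the surgery}\label{ss:surgery}
We present Luttinger surgery \cite{Lu,ADK} in a form that lets its center move.

Let $L\subset X$ be a Lagrangian torus. Identify a closed neighborhood of $L$ with $T^2\times Q$, where $T^2=\R^2/\Z^2$, $Q\subset\R^2$ is a small closed disk centered at $0$, and
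\[\omega=dp_1\wedge dq_1+dp_2\wedge dq_2,\qquad (q,p)\in T^2\times Q.\]
Fix a class $\gamma\in H_1(L;\Z)=\Z^2$, and let $\theta:Q\setminus\{0\}\to\R/\Z$ be the angle function.

For each $x$ in the interior $Q^\circ$, choose a diffeomorphism $h_x$ of $Q$ that is the identity near $\partial Q$ and sends $x$ to $0$. Take $h_0=\mathrm{id}$, and put $\theta_x=\theta\circ h_x$. On $T^2\times(Q\setminus\{x\})$, define
\begin{equation}\label{eq:twist}
\Phi_x(q,p)=\big(q+\theta_x(p)\,\gamma+\langle\gamma,p\rangle\,\nabla\theta_x(p),\ p\big).
\end{equation}
This is well defined because $\gamma\in\Z^2$. Locally it translates the fibers by the gradient of the function $\theta_x(p)\langle\gamma,p\rangle$, so it is a symplectomorphism. Note that $\Phi_x=\Phi_0$ near $T^2\times\partial Q$.

\begin{definition}
The \emph{Luttinger surgery} of $X$ along $(L,\gamma)$ is the symplectic manifold $(Y,\omega_Y)$ obtained by gluing a new copy of $T^2\times Q^\circ$ to $X\setminus L$. A point $z$ of the new copy with $p\ne0$ is identified with $\Phi_0(z)$.
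\end{definition}

The meridian of the new copy is glued to $m+\gamma$, where $m$ is the meridian of $L$.

From now on, $Y$ is the result of surgery on disjoint tori $(L_1,\gamma_1),\dots,(L_r,\gamma_r)$, using disjoint neighborhoods $T^2\times Q_i$. The complement $W$ of the sets $T^2\times Q_i^\circ$ is common to $X$ and $Y$. For $x=(x_1,\dots,x_r)\in\prod Q_i^\circ$, write
\[L_x\subset X,\qquad L'_x\subset Y\]
for the unions of the fibers over the points $x_i$, taken in the old and the new copies respectively.

\begin{lemma}\label{lem:move}
For every $x$, there is a symplectomorphism $\Psi_x:Y\setminus L_x'\to X\setminus L_x$ that is the identity on $W$. In particular, $[\omega_Y]^2=[\omega]^2$.
\end{lemma}

\begin{proof}
Define $\Psi_x$ to be the identity on $W$ and $\Phi_{x_i}$ on the $i$th new copy. These maps fit together because $\Phi_{x_i}$ equals the gluing map $\Phi_0$ near $T^2\times\partial Q_i$.
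\end{proof}

\begin{lemma}\label{lem:betti}
The manifolds $X$ and $Y$ have the same Euler characteristic and signature. Suppose that the $[L_i]$ are independent in $H_2(X)$ and the $\gamma_i$ are independent in $H_1(X)$. Then
\[b_1(Y)=b_1(X)-r\qquad\text{and}\qquad b^+(Y)=b^+(X)-r.\]
\end{lemma}

\begin{proof}
The first claim follows from additivity of $\chi$ and $\sigma$. For the second, consider the exact sequence
\[H_2(X)\to H_2(X,W)\cong\R^r\to H_1(W)\to H_1(X)\to0.\]
The first map records intersection numbers with the $L_i$, so it is onto. Hence the meridians $m_i$ vanish in $H_1(W)$, and $H_1(W)\cong H_1(X)$.

The space $H_1(Y)$ is the quotient of $H_1(W)$ by the classes $m_i+\gamma_i$, so $b_1(Y)=b_1(X)-r$. The formula for $b^+$ follows from the identity $b^+-b_1=\frac12(\chi+\sigma)-1$.
\end{proof}

\subsection{Transferring curves}\label{ss:transfer}
We now stretch the almost complex structure on the new copies of $T^2\times Q_i$.

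\begin{prop}\label{prop:miss}
Let $J_*$ be a compatible almost complex structure on $Y$, and let $\Lambda>0$. There is a compatible $J_0$, equal to $J_*$ on $W$, with the following property. If $J$ is compatible and sufficiently $C^0$-close to $J_0$, then every closed embedded $J$-holomorphic curve $C$ of area at most $\Lambda$ is disjoint from $L_x'$ for some $x$.
\end{prop}

\begin{proof}
Let $Q_i'$ be the disk concentric with $Q_i$ of half the radius. Choose $\kappa$ larger than $2\Lambda/\operatorname{Leb}(Q_i')$ for all $i$. Choose a compatible $J_0$ that equals $J_*$ on $W$ and satisfies
\[J_0\,\partial_{p_j}=\kappa\,\partial_{q_j}\qquad\text{on each }T^2\times Q_i'.\]
On these sets, the metric of $J_0$ is $\kappa|dp|^2+\kappa^{-1}|dq|^2$. If $J$ is close to $J_0$, then its metric $g_J$ satisfies $g_J\ge\frac{\kappa}{2}|dp|^2$ there.

It follows that the projection $p$, restricted to $C\cap(T^2\times Q_i')$, has Jacobian at most $2/\kappa$. The $g_J$-area of $C$ equals its symplectic area, so
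\[\operatorname{Leb}\big(p(C\cap(T^2\times Q_i'))\big)\le\frac{2\Lambda}{\kappa}<\operatorname{Leb}(Q_i').\]
Choose $x_i\in Q_i'$ outside this image.
\end{proof}

For such a curve, $\Psi_x(C)$ is a closed embedded symplectic surface in $X$ with the same genus and self-intersection as $C$. As a first consequence, we recover a special case of a theorem of Ho and Li \cite{HL}.

\begin{cor}\label{cor:ruled}
If $X$ is not rational or ruled, then neither is $Y$.
\end{cor}

\begin{proof}
Suppose that $Y$ is rational or ruled. By Theorem \ref{thm:spheres}(a) and Proposition \ref{prop:miss}, it contains an embedded symplectic sphere of non-negative square that misses some $L'_x$. The image of this sphere under $\Psi_x$ shows that $X$ is rational or ruled.
\end{proof}

\subsection{From curves to packings}\label{ss:main}
We can now prove the main theorem.

\begin{thm}\label{thm:main}
Let $(X,\omega)$ be reducible and not rational or ruled. If $\sum\lambda_j^2<[\omega]^2$, then $\bigsqcup_jB(\lambda_j)$ embeds symplectically into $X$.
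\end{thm}

\begin{proof}
Let $Y$ be a Luttinger surgery of $X$ with $b^+(Y)=1$. Choose rational numbers $\mu_j>\lambda_j$ and a number $T>0$ such that
\begin{equation}\label{eq:mu}
\sum_j\mu_j^2<[\omega]^2\qquad\text{and}\qquad \frac{T\mu_j}{1+T}>\lambda_j\quad\text{for all }j.
\end{equation}
Take $\epsilon<\min\mu_j$ so small that $n$ disjoint copies of $B(\epsilon)$ embed in the interior of $W$. Blow them up in both manifolds to obtain $(\wt X,\wt\omega)$ and $(\wt Y,\wt\omega_Y)$. Then $\wt Y$ is a Luttinger surgery of $\wt X$, so \S\ref{ss:surgery} and \S\ref{ss:transfer} apply to this pair. Fix a compatible almost complex structure $J_*$ on $\wt Y$.

\medskip
\emph{Step 1: a rational class on $\wt Y$.} A Lagrangian torus in $Y$ has square zero and is orthogonal to $[\omega_Y]$. Since $b^+(Y)=1$, it vanishes in $H_2(Y)$. Hence every class in $H^2(Y)$ has a representative that vanishes near the new copies of $T^2\times Q_i$ and near the $n$ balls.

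Fix such representatives for a basis of $H^2(Y)$. Let $\eta$ be a linear combination of them for which $[\omega_Y-\eta]$ is rational. We may take $\eta$ arbitrarily small. Because of its support, $\eta$ is also a closed form on $X$, $\wt X$ and $\wt Y$. Put
\[A=[\omega_Y-\eta]-\sum_j\mu_je_j\ \in H^2(\wt Y;\Q).\]
We take $\eta$ so small that
\begin{itemize}
\item[(i)] $\wt\omega_Y+t\eta$ tames $J_*$ for all $t\in[-1,T]$, and
\item[(ii)] $A^2>0$ and $A\cdot[\wt\omega_Y]>0$.
\end{itemize}
Condition (ii) can be arranged because at $\eta=0$ the two numbers are $[\omega]^2-\sum\mu_j^2$ and $[\omega]^2-\epsilon\sum\mu_j$, which are positive.

We check that $A$ is positive on exceptional classes. We have $A(E_j)=\mu_j>0$. By Corollary \ref{cor:ruled} and Theorem \ref{thm:spheres}(b), any other exceptional class $E$ is orthogonal to all the $E_j$. Hence $A(E)=[\wt\omega_Y-\eta](E)$, which is positive by (i) and Theorem \ref{thm:spheres}(c). So Theorem \ref{thm:curves} applies to $A$ and provides an integer $k>0$.

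\medskip
\emph{Step 2: a surface in $\wt X$.} Apply Proposition \ref{prop:miss} to $\wt Y$ and $J_*$, with $\Lambda=kA\cdot[\wt\omega_Y]$. The resulting $J_0$ equals $J_*$ on the support of $\eta$. It is therefore tamed by $\wt\omega_Y+t\eta$ for all $t\in[0,T]$, and so is every $J$ close to $J_0$.

By Theorem \ref{thm:curves}, some such compatible $J$ has a connected embedded holomorphic curve $C$ that is Poincar\'e dual to $kA$. By Proposition \ref{prop:miss}, $C$ misses some $L'_x$. Put
\[C'=\Psi_x(C)\subset\wt X\setminus L_x.\]
The map $\Psi_x$ pulls $\wt\omega+t\eta$ back to $\wt\omega_Y+t\eta$. So for all $t\in[0,T]$, the form $\wt\omega+t\eta$ is symplectic on $\wt X$, and $C'$ is a symplectic surface for it. Moreover, $(C')^2=k^2A^2>0$.

\medskip
\emph{Step 3: the class of $C'$.} Restrict the classes $\PD[C']$ and $k([\omega-\eta]-\sum\mu_je_j)$ to $\wt X\setminus L_x$, and pull them back by $\Psi_x$. Both become the restriction of $kA$. The kernel of $H^2(\wt X)\to H^2(\wt X\setminus L_x)$ is spanned by the Thom classes of the components of $L_x$. The $i$th of these is represented by
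\[\tau_i=\rho_i(p)\,dp_1\wedge dp_2,\]
where $\rho_i$ is a bump function of integral $1$ supported near $x_i$. We choose these supports so small that the $\tau_i$ vanish on a neighborhood $N$ of $C'$. There are then real numbers $n_i$ with
\begin{equation}\label{eq:class}
\PD[C']=k\Big([\omega]-[\eta]-\sum_j\mu_je_j\Big)+\sum_in_i[\tau_i].
\end{equation}

\medskip
\emph{Step 4: inflation.} Apply Lemma \ref{lem:inflate} to the path $\wt\omega+t\eta$, the surface $C'$ and the neighborhood $N$. With the resulting forms $\sigma_t$, define
\[\Omega_t=\wt\omega+t\eta+\frac tk\Big(\sigma_t-\sum_in_i\tau_i\Big),\qquad 0\le t\le T.\]
Away from the supports of the $\tau_i$, this form is symplectic by Lemma \ref{lem:inflate}. On the support of $\tau_i$, both $\eta$ and $\sigma_t$ vanish, and $\omega\wedge\tau_i=\tau_i\wedge\tau_i=0$. So $\Omega_t^2=\omega^2$ there, and $\Omega_t$ is symplectic everywhere.

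By \eqref{eq:class},
\[\frac{[\Omega_t]}{1+t}=[\omega]-\sum_j\frac{\epsilon+t\mu_j}{1+t}\,e_j.\]
Apply Proposition \ref{prop:blowdown} to the path $\Omega_t/(1+t)$. By \eqref{eq:mu}, the balls it produces are larger than the $B(\lambda_j)$.
\end{proof}

\section{Applications}

We treat circle actions in \S\ref{ss:rational}--\ref{ss:irrational}, the Kodaira--Thurston manifolds in \S\ref{ss:KT}, and examples with $c_1^2>0$ in \S\ref{ss:general}.

\subsection{Circle actions with discrete periods}\label{ss:rational}
Let $\R/\Z$ act symplectically and non-trivially on a manifold $(X,\omega)$ that is not rational or ruled. We may assume that the action is effective.

In dimension four, a symplectic circle action with a fixed point is Hamiltonian \cite{Mc1}, and a Hamiltonian action forces the manifold to be rational or ruled \cite{Ka}. So our action has no fixed points. Its exceptional orbits form finitely many symplectic tori. The quotient $\pi:X\to M$ is an oriented $3$-orbifold whose singular locus consists of circles.

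Let $\xi$ generate the action. The \emph{flux form} $\phi=\iota_\xi\omega$ is closed and nowhere zero, and it descends to $M$. Its periods form a non-zero subgroup of $\R$, which is either discrete or dense.

\begin{prop}\label{prop:discrete}
If the periods of $\phi$ are discrete, then $X$ is reducible.
\end{prop}

\begin{proof}
Integrating $\phi$ gives a fibration $M\to S^1$ whose fiber $\Sigma$ is a connected oriented $2$-orbifold tangent to $\ker\phi$. The image $H$ of $H_1(\Sigma)$ in $H_1(M)$ is the kernel of $[\phi]$, so $\dim H=b_1(M)-1$.

Let $e\in H^2(M)$ be the Euler class. Put $\delta=0$ if $e=0$, and $\delta=1$ otherwise. The Gysin sequence gives two facts:
\begin{itemize}
\item $b_1(X)=b_1(M)+1-\delta$;
\item the map $\pi^!:H_1(M)\to H_2(X)$, which sends a loop to its preimage, has kernel spanned by $\PD(e)$.
\end{itemize}
Since $\omega(\pi^!c)=\pm\phi(c)$, this kernel lies in $H$. Hence $\dim\pi^!H=b_1(X)-2$. A circle action without fixed points forces $\chi=\sigma=0$, so $b^+(X)=b_1(X)-1$. Therefore
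\[\dim\pi^!H=b^+(X)-1=:r.\]

The space $H_1(\Sigma)$ is spanned by simple closed curves that miss the orbifold points. Choose $r$ such curves $c_1,\dots,c_r$ so that the classes $\pi^![c_i]$ are independent, and place them in distinct fibers of $M\to S^1$.

The preimages $L_i=\pi^{-1}(c_i)$ are disjoint embedded tori, and they are independent in $H_2(X)$. They are Lagrangian because $\phi$ vanishes along $c_i$. Let $\gamma_i\subset L_i$ be a closed lift of $c_i$. The $\gamma_i$ are independent in $H_1(X)$, since their projections are independent in $H_1(M)$. By Lemma \ref{lem:betti}, surgery along the $(L_i,\gamma_i)$ gives a manifold with $b^+=1$.
\end{proof}

\subsection{Circle actions with dense periods}\label{ss:irrational}
When the periods are dense, holomorphic curves are not needed. Write $T^2(\epsilon)$ for the torus of area $\epsilon$, and $D(R)$ for the open disk of area $R$. The next lemma is a shearing construction of the kind used in \cite{Ji,Sc,LMS}.

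\begin{lemma}\label{lem:shear}
If $2\epsilon R>(\lambda+\epsilon)^2$, then $B(\lambda)$ embeds symplectically into $T^2(\epsilon)\times D(R)$.
\end{lemma}

\begin{proof}
Choose $\ell>\lambda$ with $(\ell+\epsilon)^2\le2\epsilon R$. By \cite{Tr}, $B(\lambda)$ embeds into
\[P=\{x_1,x_2>0,\ x_1+x_2<\ell\}\times\{0<y_1,y_2<1\},\]
equipped with $dx_1\wedge dy_1+dx_2\wedge dy_2$. On $[0,\ell+\epsilon]$, define $g$ by $g(0)=0$ and $g'(s)=(\ell+\epsilon-s)/\epsilon$. Consider the symplectic map
\[(x_1,y_1,x_2,y_2)\longmapsto\big(x_1+g(x_2),\ y_1,\ x_2\bmod\epsilon,\ y_2-g'(x_2)y_1\bmod1\big).\]
On $P$ we have $g(x_2+\epsilon)-g(x_2)=\ell-x_2+\epsilon/2>x_1$. Hence
\[g(x_2)<x_1+g(x_2)<g(x_2+\epsilon)\le g(\ell+\epsilon)\le R.\]
Since $g$ is increasing, two points of $P$ with the same image have $x_2$-coordinates that differ by less than $\epsilon$. These coordinates are then equal, and so are the remaining ones. Thus the map embeds $P$ into $(0,R)\times(0,1)\times T^2(\epsilon)$.
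\end{proof}

The next proof uses Sullivan's Hahn--Banach argument \cite{Su}. Related existence results for invariant forms appear in \cite{FV}.

\begin{prop}\label{prop:dense}
Suppose that the periods of $\phi$ are dense. Let $\epsilon>0$ be a period, and suppose that $2\epsilon R<[\omega]^2$. Then $T^2(\epsilon)\times D(R)$ embeds symplectically into $X$.
\end{prop}

\begin{proof}
Call a form \emph{basic} if it is invariant and killed by $\iota_\xi$. A basic $2$-form $\beta$ has $\beta^2=0$, so
\[(\omega+\beta)^2=\omega^2+2\,\omega\wedge\beta.\]
Hence the closed basic $2$-forms $\beta$ with $(\omega+\beta)^2>0$ form a convex set. All the forms $\omega+\beta$ have flux form $\phi$.

\medskip
\emph{Step 1: a torus of area $\epsilon$.} On the universal cover $\widehat X$ we have $\phi=dt$. The flow of a vector field $V$ on $X$ with $\phi(V)=1$ identifies $\widehat X$ with $\{t=0\}\times\R$. In particular, the level sets of $t$ are connected. A loop of period $\epsilon$ is therefore homotopic to a loop along which $\phi>0$.

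After a perturbation, this loop projects to an embedded loop $c$ in the smooth part of $M$. The torus $S=\pi^{-1}(c)$ is symplectic of area $\epsilon$ for each form $\omega+\beta$ with $\beta$ basic.

\medskip
\emph{Step 2: subtracting the class of $S$.} Pull back a Thom form of $c$ and multiply by $-R$. This gives a closed basic form $\beta_0$ in the class $-R\,\PD[S]$, and
\[[\omega+\beta_0]^2=[\omega]^2-2\epsilon R>0.\]
We claim that for some basic $1$-form $\zeta$, the function
\[F_\zeta=(\omega+\beta_0+d\zeta)^2/\omega^2\]
is positive everywhere.

The $F_\zeta$ form an affine space of invariant continuous functions. If none is positive, then the Hahn--Banach theorem gives a probability measure $\nu$ with $\int F_\zeta\,d\nu\le0$ for all $\zeta$. By averaging, we may take $\nu$ to be invariant. Write $\nu=h\,\omega^2$, where $h$ is an invariant distribution. The inequality forces the linear part in $\zeta$ to vanish, so
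\[\int dh\wedge\omega\wedge\zeta=0\qquad\text{for all basic }\zeta.\]

Let $\alpha$ be an invariant $1$-form with $\alpha(\xi)=1$. Then $\omega-\alpha\wedge\phi$ is basic, and a basic form of degree four is zero. So the invariant current $dh\wedge\alpha\wedge\phi$ annihilates all basic $1$-forms. It also annihilates the multiples of $\alpha$, and hence, by averaging, all $1$-forms. Contracting with $\xi$ gives $dh\wedge\phi=0$.

On $\widehat X$, the distribution $h$ therefore depends only on $t$. It is invariant under translation by the dense group of periods, so it is constant. But then $\int F_0\,d\nu=[\omega+\beta_0]^2/[\omega]^2>0$. This contradiction proves the claim.

\medskip
\emph{Step 3: adding it back.} Let $\omega'=\omega+\beta_0+d\zeta$ be the symplectic form from Step 2. The normal bundle of $S$ is pulled back from $c$. By the equivariant neighborhood theorem, $S$ has a neighborhood $T^2(\epsilon)\times D(\delta)$ in $(X,\omega')$ on which the circle acts through the first factor.

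Let $\sigma\ge0$ be a compactly supported $2$-form on $D(\delta)$ of integral $1$. Its pullback to this neighborhood is basic. The form $\omega''=\omega'+R\sigma$ is symplectic and cohomologous to $\omega$, and $(X,\omega'')$ contains $T^2(\epsilon)\times D(R+\delta)$. By convexity and Moser's theorem, $\omega''$ is isotopic to $\omega$.
\end{proof}

\begin{thm}\label{thm:circle}
A closed symplectic $4$-manifold that has a non-trivial symplectic circle action and is not rational or ruled has unobstructed packings.
\end{thm}

\begin{proof}
If the periods of $\phi$ are discrete, combine Proposition \ref{prop:discrete} with Theorem \ref{thm:main}.

Suppose that they are dense, and let $\sum\lambda_j^2<[\omega]^2$. Choose a small period $\epsilon>0$ and numbers $R_j$ such that
\[2\epsilon R_j>(\lambda_j+\epsilon)^2\qquad\text{and}\qquad 2\epsilon\sum_jR_j<[\omega]^2.\]
By Proposition \ref{prop:dense}, $X$ contains disjoint copies of the sets $T^2(\epsilon)\times D(R_j)$. By Lemma \ref{lem:shear}, the $j$th of these contains $B(\lambda_j)$.
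\end{proof}

\subsection{The Kodaira--Thurston manifolds}\label{ss:KT}
Let $x,y$ be coordinates on $T^2$, and let $w$ be the coordinate on the second factor of $X_m=N_m\times S^1$. Let $\alpha$ be the standard connection form on $N_m$, with $d\alpha=-m\,dx\wedge dy$. The left-invariant symplectic forms on the nilmanifold $X_m$ are
\[\omega=u\wedge\alpha+v\wedge dw+c\,dx\wedge dy,\]
where $c\in\R$ and $u,v$ are linearly independent constant $1$-forms on $T^2$. Thurston's form is the case $m=1$, $u=dy$, $v=dx$, $c=0$. Every cohomology class of non-zero square contains a left-invariant form \cite{Ge}.

\begin{cor}\label{cor:KT}
The manifold $(X_m,\omega)$ has unobstructed packings, and
\[c_G(X_m,\omega)=\sqrt{2\,|\det(u,v)|}.\]
\end{cor}

\begin{proof}
The manifold $X_m$ is aspherical, so it is not rational or ruled. The circle action on the fibers of $N_m$ preserves $\omega$, and $[\omega]^2=2|\det(u,v)|$. Now apply Theorem \ref{thm:circle}.
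\end{proof}

\begin{cor}\label{cor:cone}
Fix an orientation of $X_m$. A class $a-\sum\lambda_je_j$ on $X_m\#\,n\,\overline{\C\mathbb P}{}^2$ contains a symplectic form compatible with the orientation if and only if
\[a^2>\sum_j\lambda_j^2\qquad\text{and}\qquad\lambda_j\ne0\ \text{ for all }j.\]
\end{cor}

\begin{proof}
Suppose that the conditions hold. Choose a left-invariant form in the class $a$, and use Corollary \ref{cor:KT} to blow up balls of sizes $|\lambda_j|$. The signs can then be corrected by the diffeomorphisms that act by complex conjugation on the summands $\overline{\C\mathbb P}{}^2$.

Conversely, the class of a symplectic form has positive square. Since $b^+=2$, Taubes' theorem \cite{Ta} represents each $E_j$, up to sign, by a symplectic sphere. So $\lambda_j\neq0$.
\end{proof}

\subsection{Examples with $c_1^2>0$}\label{ss:general}
Let $\Sigma$ be a surface of genus two, and give $\Sigma\times\Sigma$ any product symplectic form. This manifold has $b_1=8$, $b^+=9$ and $c_1^2=8$. Let $a_1,b_1,a_2,b_2$ and $c_1,d_1,c_2,d_2$ be standard systems of curves on the two factors. Following \cite{FPS}, consider these eight Lagrangian tori, each with a chosen loop:
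\[\begin{array}{llll}
(a_1\times c_1,\ a_1),&(b_1\times c_1,\ b_1),&(a_2\times c_2,\ a_2),&(b_2\times c_2,\ b_2),\\
(a_2\times c_1,\ c_1),&(a_2\times d_1,\ d_1),&(a_1\times c_2,\ c_2),&(a_1\times d_2,\ d_2).
\end{array}\]
Use a separate parallel copy of each curve for each torus. Two of the tori could then meet only if both their first factors and their second factors were dual curves, and this never happens in the list. The tori are independent in $H_2$ by the K\"unneth formula, and the loops form a basis of $H_1$.

\begin{cor}\label{cor:general}
Let $Z$ be obtained by Luttinger surgery on $s$ of these tori, where $1\le s\le7$. Then $Z$ has $b^+=9-s$, $c_1^2=8$ and unobstructed packings. If $s$ is odd, then $Z$ is not K\"ahler.
\end{cor}

\begin{proof}
By Lemma \ref{lem:betti}, $Z$ has $b_1=8-s$, $b^+=9-s$ and $c_1^2=2\chi+3\sigma=8$. Since $b^+>1$, it is not rational or ruled. If $s$ is odd, then $b_1$ is odd, so $Z$ is not K\"ahler.

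Surgery on the remaining $8-s$ tori in $Z$ gives the same manifold as surgery on all eight tori in $\Sigma\times\Sigma$. That manifold has $b^+=1$ by Lemma \ref{lem:betti}. So $Z$ is reducible, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{thebibliography}{BHO}
\bibitem[ADK]{ADK} D. Auroux, S. Donaldson, L. Katzarkov, \emph{Luttinger surgery along Lagrangian tori and non-isotopy for singular symplectic plane curves}, Math. Ann. 326 (2003).
\bibitem[Be]{Be} G. Beiner, \emph{The ECH and alternative ECH capacities of closed symplectic 4-manifolds}, arXiv:2608.19042.
\bibitem[Bi1]{Bi1} P. Biran, \emph{Symplectic packing in dimension 4}, Geom. Funct. Anal. 7 (1997).
\bibitem[Bi2]{Bi2} P. Biran, \emph{A stability property of symplectic packing}, Invent. Math. 136 (1999).
\bibitem[Bi3]{Bi3} P. Biran, \emph{From symplectic packing to algebraic geometry and back}, European Congress of Mathematics (Barcelona, 2000), Birkh\"auser, 2001.
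\bibitem[BLW]{BLW} M. S. Borman, T.-J. Li, W. Wu, \emph{Spherical Lagrangians via ball packings and symplectic cutting}, Selecta Math. 20 (2014).
\bibitem[BHO]{BHO} O. Buse, R. Hind, E. Opshtein, \emph{Packing stability for symplectic four-manifolds}, Trans. Amer. Math. Soc. 368 (2016).
\bibitem[CW]{CW} J. Chaidez, B. Wormleighton, \emph{ECH embedding obstructions for rational surfaces}, arXiv:2008.10125.
\bibitem[EV]{EV} M. Entov, M. Verbitsky, \emph{Unobstructed symplectic packing for tori and hyper-K\"ahler manifolds}, J. Topol. Anal. 8 (2016).
\bibitem[FPS]{FPS} R. Fintushel, B. D. Park, R. Stern, \emph{Reverse engineering small 4-manifolds}, Algebr. Geom. Topol. 7 (2007).
\bibitem[FV]{FV} S. Friedl, S. Vidussi, \emph{Construction of symplectic structures on 4-manifolds with a free circle action}, Proc. Roy. Soc. Edinburgh Sect. A 142 (2012).
\bibitem[Ge]{Ge} H. Geiges, \emph{Symplectic structures on $T^2$-bundles over $T^2$}, Duke Math. J. 67 (1992).
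\bibitem[Go]{Go} R. Gompf, \emph{A new construction of symplectic manifolds}, Ann. of Math. 142 (1995).
\bibitem[HO]{HO} R. Hind, E. Opshtein, \emph{Squeezing Lagrangian tori in dimension 4}, Comment. Math. Helv. 95 (2020).
\bibitem[HL]{HL} C.-I. Ho, T.-J. Li, \emph{Luttinger surgery and Kodaira dimension}, Asian J. Math. 16 (2012).
\bibitem[Ji]{Ji} M.-Y. Jiang, \emph{Symplectic embeddings from $\R^{2n}$ into some manifolds}, Proc. Roy. Soc. Edinburgh Sect. A 130 (2000).
\bibitem[Ka]{Ka} Y. Karshon, \emph{Periodic Hamiltonian flows on four dimensional manifolds}, Mem. Amer. Math. Soc. 141 (1999).
\bibitem[LMS]{LMS} J. Latschev, D. McDuff, F. Schlenk, \emph{The Gromov width of 4-dimensional tori}, Geom. Topol. 17 (2013).
\bibitem[Li]{Li} T.-J. Li, \emph{The space of symplectic structures on closed 4-manifolds}, AMS/IP Stud. Adv. Math. 42 (2008).
\bibitem[LL]{LL} T.-J. Li, A.-K. Liu, \emph{Uniqueness of symplectic canonical class, surface cone and symplectic cone of 4-manifolds with $b^+=1$}, J. Differential Geom. 58 (2001).
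\bibitem[Lu]{Lu} K. Luttinger, \emph{Lagrangian tori in $\R^4$}, J. Differential Geom. 42 (1995).
\bibitem[Mc1]{Mc1} D. McDuff, \emph{The moment map for circle actions on symplectic manifolds}, J. Geom. Phys. 5 (1988).
\bibitem[Mc2]{Mc2} D. McDuff, \emph{The structure of rational and ruled symplectic 4-manifolds}, J. Amer. Math. Soc. 3 (1990).
\bibitem[Mc3]{Mc3} D. McDuff, \emph{Immersed spheres in symplectic 4-manifolds}, Ann. Inst. Fourier 42 (1992).
\bibitem[Mc4]{Mc4} D. McDuff, \emph{From symplectic deformation to isotopy}, Topics in symplectic 4-manifolds, International Press, 1998.
\bibitem[MP]{MP} D. McDuff, L. Polterovich, \emph{Symplectic packings and algebraic geometry}, Invent. Math. 115 (1994).
\bibitem[PR]{PR} M. Passare, H. Rullg\aa rd, \emph{Amoebas, Monge--Amp\`ere measures, and triangulations of the Newton polytope}, Duke Math. J. 121 (2004).
\bibitem[Sc]{Sc} F. Schlenk, \emph{Embedding problems in symplectic geometry}, de Gruyter, 2005.
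\bibitem[Su]{Su} D. Sullivan, \emph{Cycles for the dynamical study of foliated manifolds and complex manifolds}, Invent. Math. 36 (1976).
\bibitem[Ta]{Ta} C. H. Taubes, \emph{Seiberg--Witten and Gromov invariants for symplectic 4-manifolds}, International Press, 2000.
\bibitem[Tr]{Tr} L. Traynor, \emph{Symplectic packing constructions}, J. Differential Geom. 41 (1995).
\bibitem[We]{We} J.-Y. Welschinger, \emph{Effective classes and Lagrangian tori in symplectic four-manifolds}, J. Symplectic Geom. 5 (2007).
\end{thebibliography}

\end{document}
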